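\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Limits on neutrino transition magnetic moments from smooth fields
in the outer Sun together with KamLAND antineutrino data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analytic three-flavor treatment of spin-flavor precession in the Sun is
presented for a general magnetic field profile. The standard formula for
the solar $\bar\nu_e$ flux contains only the field at the production point.
We show that it lacks a term of the same order, caused by
$\nu_2\to\bar\nu_2$ conversion in the outer Sun, and we obtain this term in
closed form. For Majorana neutrinos the KamLAND data then give
$|\mu|\langle B\rangle<3.8\times10^{-6}\mu_BG$ at 90\% CL for every
convective-zone field of fixed direction, where $\langle B\rangle$ is its
density-weighted mean. The standard formula gives no limit on such fields.
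For a Woods-Saxon profile and for a Gaussian profile at the tachocline we
find $|\mu|B_0<4.2\times10^{-6}\mu_BG$. For Dirac neutrinos we derive a
profile-independent limit $1.1\times10^{-7}\mu_BG$ for the diagonal moment
of $\nu_2$. We also show that the earlier Dirac value
$0.2\times10^{-7}\mu_BG$ corresponds to a loss of about 1\% of the flux at
most, which present flux measurements do not resolve.
\end{abstract}

\noindent\textbf{1. Introduction}

Solar and reactor experiments have established that the deficit of solar
$\nu_e$ is caused by the MSW effect [1] with a large mixing angle (LMA).
The oscillation parameters are now measured without reference to the Sun
[2]. Spin precession [3] and spin-flavor precession [4] remain possible as
small corrections, and their absence limits the product $\mu B$ of the
neutrino magnetic moment and the solar field.

Yilmaz and Yilmazer [5] fitted solar and KamLAND data with two Dirac
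flavors and two field profiles, a Woods-Saxon and a Gaussian one. For both
they reported $\mu B<0.2$, $0.5$ and $1.0\times10^{-7}\mu_BG$ at $1\sigma$,
$2\sigma$ and $3\sigma$. As we explain below, an effect at this scale comes
from moments which are diagonal in the mass basis. Transition moments
between mass eigenstates, the only ones a Majorana neutrino can have, are
not limited by it.

For Majorana neutrinos the signal is a flux of $\bar\nu_e$. Akhmedov and
Pulido [6] found that for LMA parameters it is fixed by the field at the
production point $r_0$. Akhmedov and Mart\'{\i}nez-Mirav\'e [7] extended
this to three flavors and obtained
\begin{equation}
P(\nu_e\to\bar\nu_e)\simeq1.1\times10^{-6}
\left(\frac{\mu_{12}B(r_0)}{10^{-6}\mu_BG}\right)^2 .\label{old}
\end{equation}
From the KamLAND search [8] they deduced
$\mu_{12}B(r_0)\lesssim5\times10^{-6}\mu_BG$, which is the current limit
for large-scale fields. The recent study of Bakhti \textit{et al} [9] also
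uses Eq.~(\ref{old}), and in [10] standard solar neutrinos are found to be
insensitive to outer fields.

Miranda \textit{et al} [11] examined the convective zone. They gave a bound
for one particular regular profile, and stronger bounds for random fields,
for which they neglected the matter potential in that zone. The random-field
bounds depend on the unknown power at scales of a few hundred km [12].

The work closest to ours is that of Friedland [12]. He pointed out that
matter couples $\nu_2$ to $\bar\nu_2$ and that these levels approach each
other in the outer Sun. In a numerical solution for a radiative-zone field
he saw a small residual conversion, which he attributed to loss of
adiabaticity, and he concluded that no useful bound followed. The
degeneracy is also noted in [9], where it is set aside because the coupling
vanishes in vacuum.

In the present work we calculate this conversion. The coupling and the
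level splitting vanish at the same rate, so that their ratio stays finite
up to the surface. The resulting term has a larger coefficient than
Eq.~(\ref{old}) and needs no resonance, twist or turbulence. In section 2
we derive the conversion probabilities. In section 3 we bound them for a
general class of profiles and for two special ones. The use of the data is
described in section 4, and the limits are given in section 5.

\bigskip
\noindent\textbf{2. Spin-flavor precession in the outer Sun}

In the vacuum mass basis the evolution equation [4,7] is
\begin{equation}
i\frac{d}{dr}\begin{bmatrix}\nu_L\\ \nu_R\end{bmatrix}
=\begin{bmatrix}H_L&B^*M^\dagger\\ BM&H_R\end{bmatrix}
\begin{bmatrix}\nu_L\\ \nu_R\end{bmatrix},\qquad
H_L=D+V(uu^T-\eta),
\end{equation}
where $B=B_x+iB_y$ is the transverse field, $M$ is the matrix of moments,
and
\begin{equation}
D=\frac{{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})}{2E},\qquad
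V=\sqrt2G_FN_e,\qquad \eta=\frac{N_n}{2N_e}.
\end{equation}
The phases of the states are chosen so that $u_i=U_{ei}$ is real. For
Majorana neutrinos $\nu_R$ denotes the antineutrinos,
$H_R=D-V(uu^T-\eta)$ and $M^T=-M$. For Dirac neutrinos $H_R=D$ and $M$ is
arbitrary. We write $\Delta=\Delta m^2_{21}/2E$ and $\kappa_j=u_j^2-\eta$.

We take $\Delta m^2_{21}=7.50\times10^{-5}$ eV$^2$ and
$\sin^2\theta_{12}=0.309$ [2], and $\sin^2\theta_{13}=0.022$. Then
$u_2^2=0.302$ and $u_1u_2=0.452$. In natural units
$\mu_BG=5.788\times10^{-9}$ eV and $R_\odot=3.526\times10^{15}$ eV$^{-1}$.
At 10 MeV, $1/\Delta\simeq50$ km.

We first consider Majorana neutrinos. Let $e_i,\lambda_i$ and
$\bar e_j,\bar\lambda_j$ be the real eigenvectors and the eigenvalues of
$H_L$ and $H_R$, and define
\begin{equation}
m_{ji}=\bar e_j^{\,T}Me_i,\quad g_{ji}=\lambda_i-\bar\lambda_j,\quad
\zeta_{ji}=\frac{m_{ji}}{g_{ji}},\quad G_{ji}(r)=\int_{r_0}^rg_{ji}\,dr'.
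\end{equation}
None of the gaps $g_{ji}$ vanishes at finite density in the Sun [9,12].
Without the field the propagation is adiabatic, with corrections of order
$1/(h\Delta)\sim10^{-3}$, where $h\sim0.1R_\odot$ is the density scale
height. A $\nu_e$ starts with the amplitudes $a_i=u\cdot e_i(r_0)$. To
first order in $B$, and up to a phase, it leaves as $\bar\nu_j$ with the
amplitude
\begin{align}
A_j&=-i\sum_ia_i\int_{r_0}^\infty Bm_{ji}e^{-iG_{ji}}dr\notag\\
&=-\sum_ia_i\left[B(r_0)\zeta_{ji}(r_0)
+\int_{r_0}^\infty e^{-iG_{ji}}\,d(B\zeta_{ji})\right].\label{amp}
\end{align}
Here we have integrated by parts, using that $B$ falls to zero outside the
Sun.

For $i\neq j$ the gap is everywhere of order $\Delta$ or larger. If
$B\zeta_{ji}$ varies on a length $L$, a second integration by parts shows
that the last integral is suppressed by $1/(L\Delta)$. For $i=j$ this
argument fails, since $g_{jj}\to0$ with the density. That integral must be
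kept. Apart from the factor $-e^{-iG_{jj}(\infty)}$ it is
\begin{equation}
T_j=-\int_{r_0}^\infty e^{i\phi_j}\,d(B\zeta_{jj}),\qquad
\phi_j(r)=\int_r^\infty g_{jj}\,dr'.\label{T}
\end{equation}
The phase $G_{jj}(\infty)$ changes by $2\pi$ when $r_0$ moves by a few
hundred km, while the $^8$B source extends over several times $10^4$ km.
The interference between $T_j$ and the term at $r_0$ therefore averages to
zero. The mass eigenstates reach the Earth incoherently, so that
\begin{equation}
P(\nu_e\to\bar\nu_e)=\sum_ju_j^2\left[|B(r_0)|^2
\Big|\sum_ia_i\zeta_{ji}(r_0)\Big|^2+a_j^2|T_j|^2\right].\label{P}
\end{equation}
If the field also has sharp edges or small-scale structure, the integrals
with $i\neq j$ contribute. They have a different initial or final level, so
after the same averaging they only add positive terms. We obtain upper
limits on $\mu B$ by keeping just $j=2$.

To evaluate $T_2$ we use $V\ll\Delta$, which holds in the outer Sun. To
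first order in $V$, the $k$th component of $e_2$ is $Vu_ku_2/(D_2-D_k)$ for
$k\neq2$. That of $\bar e_2$ has the opposite sign. The antisymmetry of $M$
then gives
\begin{equation}
m_{22}=2Vu_2\sum_{k\neq2}\frac{u_kM_{2k}}{D_2-D_k}
=\frac{2Vu_1u_2}{\Delta}\,\mu,\qquad g_{22}=2\kappa_2V,\label{mg}
\end{equation}
where
\begin{equation}
\mu=M_{21}-\frac{u_3\Delta m^2_{21}}{u_1\Delta m^2_{32}}M_{23}.
\end{equation}
The coefficient of $M_{23}$ has modulus 0.006, so $|\mu|$ is in practice
$|\mu_{12}|$. The density cancels in the ratio:
\begin{equation}
\zeta_{22}=\frac{u_1u_2}{\kappa_2}\,\frac{\mu}{\Delta}.\label{zeta}
\end{equation}
The substitution $V\to-V$ interchanges $H_L$ and $H_R$, so both $m_{22}$
and $g_{22}$ are odd in $V$. The relative correction to Eq.~(\ref{zeta}) is
thus of order $V^2/\Delta^2$, about $10^{-5}$ at the base of the convective
zone.

In that zone the hydrogen fraction is uniform, $X=0.74$ [13]. Hence
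$\eta=(1-X)/[2(1+X)]=0.075$ and $\kappa_2=0.227$, and $\zeta_{22}$ has the
constant value $\zeta_c=1.99\,\mu/\Delta$. We write $\phi=\phi_2$ and
define $B_{\rm eff}=T_2/\zeta_c$. Equation (\ref{P}) becomes
\begin{equation}
P(\nu_e\to\bar\nu_e)\ \geq\ P_{\rm core}+a_2^2\,
\frac{u_1^2u_2^4}{\kappa_2^2}
\left|\frac{2E\,\mu B_{\rm eff}}{\Delta m^2_{21}}\right|^2,\label{main}
\end{equation}
where $P_{\rm core}$ is the $j=2$ term containing $B(r_0)$. For a field in
the convective zone, undoing the integration by parts gives
\begin{equation}
|B_{\rm eff}|=\left|\int Be^{i\phi}\,d\phi\right|,\qquad
\phi(r)=2\kappa_2\int_r^\infty V\,dr'.\label{Beff}
\end{equation}
This quantity does not depend on the energy. Equations (\ref{main}) and
(\ref{Beff}) are our main result.

For the fields of interest $\int|\mu B|dr$ exceeds unity, so the use of
first order in $B$ has to be checked. We do this by reversing the two
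expansions. Take $M_{21}=-M_{12}=\mu$ alone, with $\mu B$ real. At $V=0$
the states
\begin{equation}
|+\rangle=\cos\beta\,\nu_2-\sin\beta\,\bar\nu_1,\quad
|-\rangle=\cos\beta\,\bar\nu_2+\sin\beta\,\nu_1,\quad
\tan2\beta=\frac{2\mu B}{\Delta},
\end{equation}
are exact eigenstates. They are degenerate for every $B$, and a change of
$\beta$ does not mix them. On this pair the matter term is
\begin{equation}
V\begin{bmatrix}K&u_1u_2\sin2\beta\\ u_1u_2\sin2\beta&-K\end{bmatrix},
\qquad K=\kappa_2\cos^2\beta-\kappa_1\sin^2\beta .
\end{equation}
This reproduces Eq.~(\ref{mg}) with relative corrections of order
$\beta^2$. At the limits found below $\beta^2<10^{-4}$.

We next evaluate $P_{\rm core}$, with $\mu_{12}$ as the only moment, as in
Eq.~(\ref{old}). The third level decouples, and $V$ is replaced by
$c_{13}^2V$ in the 1--2 sector. Let $\theta_m$ and $\bar\theta_m$ be the
mixing angles of neutrinos and antineutrinos at $r_0$, and
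$\delta=\theta_m-\bar\theta_m$. Then $m_{22}=\mu\sin\delta$ and
$m_{21}=\mu\cos\delta$, so that
\begin{equation}
P_{\rm core}=u_2^2c_{13}^2|\mu B(r_0)|^2
\left(\frac{\sin\theta_m\sin\delta}{g_{22}}
+\frac{\cos\theta_m\cos\delta}{g_{21}}\right)^2 .\label{core}
\end{equation}
With
$S_\pm=[(\Delta\cos2\theta_{12}\pm c_{13}^2V)^2
+\Delta^2\sin^22\theta_{12}]^{1/2}$ one has
\begin{gather}
g_{22},\,g_{21}=(c_{13}^2-2\eta)V+\tfrac12(\pm S_--S_+),\\
\cos2\theta_m=\frac{\Delta\cos2\theta_{12}-c_{13}^2V}{S_-},\qquad
\cos2\bar\theta_m=\frac{\Delta\cos2\theta_{12}+c_{13}^2V}{S_+}.\notag
\end{gather}

The difference from Eq.~(\ref{old}) can be traced to one step. The analytic
calculation of [7] omits the $\bar\nu_e'$ amplitude inside the Sun. The
remaining antineutrino level then tends to $\Delta\cos^2\theta_{12}$ at the
surface instead of $\Delta$. The degeneracy with $\nu_2$ is lost, and $T_2$
with it. The same step gives the core term the weight
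$\frac12\sin^22\theta_{12}$ instead of $\sin^2\theta_{12}$, which raises it
by a factor 1.4.

For Dirac neutrinos we consider $|M_{ij}B|\sim10^{-7}\mu_BG$. Transitions
between different mass levels then have probabilities of order
$|MB/\Delta|^2\lesssim10^{-7}$. The level crossing in the core found in [9]
involves only the small $\nu_1$ component above 12 MeV, and we neglect it.
There remain three separate two-level systems in the outer Sun,
\begin{equation}
i\frac{d}{dr}\begin{bmatrix}\nu_{jL}\\ \nu_{jR}\end{bmatrix}
=\begin{bmatrix}\kappa_jV&B^*M_{jj}^*\\ BM_{jj}&0\end{bmatrix}
\begin{bmatrix}\nu_{jL}\\ \nu_{jR}\end{bmatrix}.\label{dirac}
\end{equation}
This is the precession of [3], applied to each mass eigenstate. Its
spin-flip probability $\epsilon_j$ is independent of the energy, and
\begin{equation}
P(\nu_e\to\nu_\alpha)=\sum_ja_j^2(1-\epsilon_j)|U_{\alpha j}|^2.
\end{equation}
Only the diagonal moments appear.

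With two flavors, a moment $\mu_{e\mu}=\mu_{\mu e}$ gives
$|M_{jj}|=\mu_{e\mu}\sin2\theta$. This offers an explanation of the drift
to small angles found in [5]. At the best-fit points listed there for
$\mu B=4,5,7,10$, the product $\mu B\sin2\theta$ is nearly constant: 2.25,
2.26, 2.03, 2.16 (all in units of $10^{-7}\mu_BG$).

\bigskip
\noindent\textbf{3. Magnetic Field Profiles}

Let $x=r/R_\odot$. The convective zone begins at $x_b=0.713$, where
$\rho=0.19$ g/cm$^3$ [13] and $V=V_b=1.26\times10^{-14}$ eV. It is
adiabatically stratified and contains little mass, so we use the polytrope
$V=V_b(t/t_b)^3$ with $t=(1/x-1)^{1/2}$. Integration gives
\begin{equation}
\phi=\frac{2\kappa_2V_bR_\odot}{t_b^3}
\left[2t-3\arctan t+\frac{t}{1+t^2}\right].\label{phi}
\end{equation}
The prefactor is 79, and the phase at the base is $\phi_b=1.99$. Since
$\phi_b<\pi$, the contributions of different layers cannot cancel unless
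the field turns.

First, we take an arbitrary field which is confined to the convective zone
and has a fixed direction along the path, $B(r)\geq0$. Its
density-weighted mean is
\begin{equation}
\langle B\rangle=\frac{\int_{\rm CZ}BN_e\,dr}{\int_{\rm CZ}N_e\,dr}
=\frac1{\phi_b}\int_0^{\phi_b}B\,d\phi .
\end{equation}
We multiply the integral in Eq.~(\ref{Beff}) by $e^{-i\phi_b/2}$ and take
the real part. Since $\cos(\phi-\phi_b/2)\geq\cos(\phi_b/2)$,
\begin{equation}
\phi_b\cos(\phi_b/2)\,\langle B\rangle\leq|B_{\rm eff}|
\leq\phi_b\langle B\rangle .\label{two}
\end{equation}
The constant on the left is 1.08. It exceeds 1 for all
$1.3\leq\phi_b\leq2.15$, which leaves room for errors in the density. We
therefore use $|B_{\rm eff}|\geq\langle B\rangle$.

A similar bound holds for Dirac neutrinos. Put $\omega=|M_{22}|B$ and
$\Theta(r)=\int^r\omega\,dr'$, and assume $\Theta\leq\pi/2$. After the
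diagonal phase is removed, Eq.~(\ref{dirac}) reads
\[
i\psi_L'=\omega e^{-i\phi/2}\psi_R,\qquad
i\psi_R'=\omega e^{i\phi/2}\psi_L ,
\]
with $\psi_L=1$ initially. From $|\psi_R|'\leq\omega(1-|\psi_R|^2)^{1/2}$
we get $|\psi_R|\leq\sin\Theta$, and hence $|\psi_L-1|\leq1-\cos\Theta$.
So $\psi_R$ differs from $-i\int\omega e^{i\phi/2}dr$ by at most
$\Theta-\sin\Theta$. By the argument used for Eq.~(\ref{two}), this
integral has modulus at least $\Theta\cos(\phi_b/4)$. Thus, for every such
profile,
\begin{equation}
\sin\Theta-0.122\,\Theta\leq\sqrt{\epsilon_2}\leq\sin\Theta .\label{eps}
\end{equation}

Second, we take the Woods-Saxon profile of [5],
\begin{equation}
B=B_0f(x),\qquad f=\frac1{1+\exp[10(x-1)]}\qquad(x\leq1).
\end{equation}
Equation (\ref{phi}) gives the following values.
\begin{center}
\begin{tabular}{c|cccccc}
$x$&1&0.90&0.85&0.80&0.75&0.713\\ \hline
$f$&0.500&0.731&0.818&0.881&0.924&0.946\\
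$\phi$&0&0.112&0.327&0.716&1.337&1.99
\end{tabular}
\end{center}
We bound ${\rm Re}\,B_{\rm eff}/B_0$ from Eq.~(\ref{T}), region by region.
The fall of the field above the surface, where $\phi=0$, contributes 0.500.
In each interval of the table $\cos\phi$ is smallest at the inner end, so
the convective zone contributes at least
\[
0.231(0.994)+0.087(0.947)+0.063(0.754)+0.043(0.232)-0.022(0.407)=0.36 .
\]
For $0.5<x<x_b$, $X$ decreases inward but stays above 0.70 [13]. There
$f\zeta_{22}/\zeta_c$ rises from 0.946 to at most $0.993\times1.062$, and
the contribution has modulus below 0.11. For $x<0.5$ we have
$g_{22}R_\odot>100$, growing rapidly inward, and a further integration by
parts leaves less than 0.01. Altogether
\begin{equation}
|B_{\rm eff}|\geq0.74\,B_0,\qquad B(r_0)=B_0 .\label{ws}
\end{equation}

Third, we take a Gaussian $B_0\exp[-(x-x_b)^2/2\sigma^2]$ with
$\sigma=0.02$, which represents a field at the tachocline. Across it $\phi$
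is nearly linear, with slope $k=2\kappa_2V_bR_\odot=20.2$, so that
\begin{equation}
|B_{\rm eff}|=\sqrt{2\pi}\,k\sigma\,e^{-k^2\sigma^2/2}B_0=0.93\,B_0 .
\end{equation}
To first order the density gradient changes only the phase of
$B_{\rm eff}$. The modulus is corrected at order
$(\sigma R_\odot/h)^2\approx3\%$, and we use $0.90\,B_0$. For this profile
$B(r_0)$ is negligible.

\bigskip
\noindent\textbf{4. Statistical Analysis}

The oscillation parameters are fixed by reactor data, on which the solar
field has no effect. We can therefore use published limits directly, and we
perform no new global fit.

KamLAND [8] finds $P<3.5\times10^{-5}$ at 90\% CL above 8.3 MeV for an
undistorted $^8$B spectrum. This corresponds to a $\bar\nu_e$ flux of 60
cm$^{-2}$s$^{-1}$. About 29\% of the spectrum lies in this window. With the
measured total flux $5.2\times10^6$ cm$^{-2}$s$^{-1}$ [14], the flux limit
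gives the slightly weaker value
\begin{equation}
P<4.0\times10^{-5},\label{kl}
\end{equation}
which we adopt.

The new term in Eq.~(\ref{main}) grows as $E^2$, so we compare it with
Eq.~(\ref{kl}) at equal numbers of events. In the window we approximate the
product of spectrum and cross section by $E^2(14.1-E)^2(E-1.29)^2$, with
$E$ in MeV. This gives $\langle E^2\rangle^{1/2}=10.4$ MeV. The other
factors vary slowly and are evaluated at this energy.

At the production point we take $N_e=89N_A$ and $N_n=35N_A$ per cm$^3$, as
in [7]. In units of $10^{-12}$ eV we then have $\Delta=3.61$,
$c_{13}^2V=6.64$, $2\eta V=2.67$, $S_-=6.23$, $S_+=8.68$, $g_{22}=2.74$ and
$g_{21}=-3.49$. The angles are $\theta_m=73.8^\circ$ and
$\bar\theta_m=11.3^\circ$, and $a_2^2=c_{13}^2\sin^2\theta_m=0.90$.
Equations (\ref{main}), (\ref{core}) and (\ref{kl}) give
\begin{equation}
0.74\left|\frac{\mu B(r_0)}{10^{-6}\mu_BG}\right|^2
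+2.78\left|\frac{\mu B_{\rm eff}}{10^{-6}\mu_BG}\right|^2<40
\qquad(90\%\ {\rm CL}).\label{limit}
\end{equation}

The errors of the oscillation parameters, the density and the mean energy
each move the limits by a few percent, and Earth matter effects by about
1\%. Matching event numbers only approximates a spectral fit. One can avoid
it by evaluating $P$ at 8.3 MeV, where it is smallest, and this weakens the
limits by at most 30\%.

For Dirac neutrinos we compare the active $^8$B flux of SNO, $5.25\pm0.20$
[15], with the high-metallicity prediction $5.46(1\pm0.12)$ [16], both in
units of $10^6$ cm$^{-2}$s$^{-1}$. For a surviving fraction $s$,
\begin{equation}
\chi^2=\frac{(5.25-5.46s)^2}{0.20^2+(0.655s)^2}.
\end{equation}
The condition $\chi^2<2.71$ requires $s>0.79$. The mean of $a_2^2$ over the
detected spectrum exceeds 0.8 (it is 0.82 at 7 MeV and 0.88 at 9 MeV).
Hence $\epsilon_2<0.21/0.8$, and Eq.~(\ref{eps}) gives $\Theta<0.64$. Let
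$\bar B$ be the unweighted mean field in the convective zone, so that
$\Theta=0.287R_\odot|M_{22}|\bar B$. Then
\begin{equation}
|M_{22}|\bar B<1.1\times10^{-7}\mu_BG\qquad(90\%\ {\rm CL}).\label{dlim}
\end{equation}
This holds on the branch $\Theta\leq\pi/2$. In much stronger fields the
spin can precess back.

\bigskip
\noindent\textbf{5. Results and conclusions}

Inserting the bounds of section 3 into Eq.~(\ref{limit}) gives table 1.

\medskip
\noindent\textbf{Table 1}. Upper limits for Majorana transition moments at
90\% CL, in units of $10^{-6}\mu_BG$. Both columns use the same
experimental input, Eq.~(\ref{kl}).
\begin{center}
\begin{tabular}{llcc}
\hline
Profile&Quantity&From Eq.~(\ref{old})&This work\\ \hline
Any&$|\mu B_{\rm eff}|$&no limit&3.8\\
Convective zone, fixed direction&$|\mu|\langle B\rangle$&no limit&3.8\\
Gaussian at the tachocline&$|\mu|B_0$&no limit&4.2\\
Woods-Saxon&$|\mu|B_0$&6.0&4.2\\ \hline
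\end{tabular}
\end{center}

For the Woods-Saxon profile the predicted flux is at least twice that of
Eq.~(\ref{old}). The limit is also below the published value
$5\times10^{-6}\mu_BG$ [7]. The larger gain is in the other rows. Equation
(\ref{old}) refers to a core field, which has never been detected. The new
limits apply to the region where the solar dynamo operates, and the second
row holds for any radial shape. For a field confined to the core, on the
other hand, Eq.~(\ref{limit}) gives only $7.4\times10^{-6}\mu_BG$.

All these limits refer to root-mean-square values over the exposure and
over the neutrino paths, which lie near the solar equator. If the Gaussian
field on these paths reached $3\times10^5$ G, the maximum quoted in [5],
one would have $|\mu|<1.4\times10^{-11}\mu_B$. For comparison, the limits
which need no assumption on the field are $6.4\times10^{-12}\mu_B$ from
electron scattering [17] and $1.5\times10^{-12}\mu_B$ from red giants [18].

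For Dirac neutrinos, Eq.~(\ref{dlim}) covers a whole class of profiles with
three flavors, but it is not numerically below the values of [5]. The
reason can be seen in the model of [5] itself, in which
$N_e=6N_n=2.4\times10^{26}e^{-x/0.09}$ cm$^{-3}$. To first order,
$\sqrt{\epsilon_j}=|M_{jj}|B_0R_\odot I_j$ with
\[
I_j=\left|\int_0^1fe^{iv}dx\right|,\qquad v=z_je^{(1-x)/0.09},\qquad
z_j=0.144\,\kappa_j .
\]
Changing the width of $f$ from 0.1 to 0.09 alters $I_j$ by at most
$0.01\ln2$ and makes $f=v/(v+z_j)$. With the measured mixing angle
$z_1>z_2=0.033$, and so
\begin{equation}
I_j\leq0.09\left|\int_{2z_j}^\infty\frac{e^{iv}}{v}\,dv\right|+0.007<0.25 .
\end{equation}
At $|M_{jj}|B_0=0.2\times10^{-7}\mu_BG$ the loss of flux is therefore about
1\% at most. The ratio of the neutrino luminosity of the Sun to its photon
luminosity is $1.038^{+0.069}_{-0.060}$ [14], and the predicted $^7$Be and
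$^8$B fluxes are uncertain by 6\% and 12\% [16]. Present flux measurements
can thus neither confirm the $1\sigma$ value of [5] nor lower it.

Further progress is more likely to come from antineutrino searches. A
signal from the outer Sun would differ from a core signal in two ways: its
probability would grow as $E^2$, and for a dynamo field it would follow the
solar cycle. The second term of Eq.~(\ref{main}) should therefore be
included in the analysis of JUNO, Super-Kamiokande and Jinping data.

\bigskip
\noindent\textbf{References}

\medskip\noindent
[1] Wolfenstein L 1978 \textit{Phys. Rev.} D \textbf{17} 2369; Mikheyev S P
and Smirnov A Yu 1985 \textit{Sov. J. Nucl. Phys.} \textbf{42} 913

\noindent[2] JUNO Collaboration 2025 \textit{Preprint} arXiv:2511.14593

\noindent[3] Cisneros A 1971 \textit{Astrophys. Space Sci.} \textbf{10} 87;
Okun L B, Voloshin M B and Vysotsky M I 1986 \textit{Sov. J. Nucl. Phys.}
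\textbf{44} 440

\noindent[4] Lim C S and Marciano W J 1988 \textit{Phys. Rev.} D
\textbf{37} 1368; Akhmedov E Kh 1988 \textit{Phys. Lett.} B \textbf{213} 64

\noindent[5] Yilmaz D and Yilmazer A U 2007 \textit{Preprint}
hep-ph/0702029

\noindent[6] Akhmedov E Kh and Pulido J 2002 \textit{Preprint}
hep-ph/0209192

\noindent[7] Akhmedov E and Mart\'{\i}nez-Mirav\'e P 2022 \textit{Preprint}
arXiv:2207.04516

\noindent[8] Abe S \textit{et al} (KamLAND Collaboration) 2022
\textit{Astrophys. J.} \textbf{925} 14

\noindent[9] Bakhti P, Jana S, Kong C-F, Shin S and Yun S 2026
\textit{Preprint} arXiv:2609.14446

\noindent[10] Delepine D and Yebra A 2026 \textit{Preprint}
arXiv:2602.05149

\noindent[11] Miranda O G, Rashba T I, Rez A I and Valle J W F 2004
\textit{Preprints} hep-ph/0405107, hep-ph/0406066

\noindent[12] Friedland A 2005 \textit{Preprint} hep-ph/0505165

\noindent[13] Bahcall J N, Pinsonneault M H and Basu S 2001
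\textit{Astrophys. J.} \textbf{555} 990

\noindent[14] Gonzalez-Garcia M C, Maltoni M, Pinheiro J P and Serenelli A M
2023 \textit{Preprint} arXiv:2311.16226

\noindent[15] Aharmim B \textit{et al} (SNO Collaboration) 2013
\textit{Phys. Rev.} C \textbf{88} 025501

\noindent[16] Vinyoles N \textit{et al} 2017 \textit{Astrophys. J.}
\textbf{835} 202

\noindent[17] Aprile E \textit{et al} (XENON Collaboration) 2022
\textit{Phys. Rev. Lett.} \textbf{129} 161805

\noindent[18] Capozzi F and Raffelt G 2020 \textit{Phys. Rev.} D
\textbf{102} 083007

\end{document}
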